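# Trees of quadratic size with the same restricted U-polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi(m)$ be the least $n$ for which two non-isomorphic $n$-vertex trees have $U$-polynomials that agree in all terms of degree at most $m+1$. Aliste-Prieto, de Mier and Zamora constructed such trees with about $6\cdot2^{m/2}$ vertices and conjectured that these are the smallest. We give an explicit construction with fewer than $\frac{27}{40}(m+2)^2$ vertices. It attains the known values $\Phi(2),\Phi(3),\Phi(4)$ and disproves the conjecture for every $m\ge5$. Quadratic size is also possible with maximum degree three. We show that the earlier construction from the Prouhet–Tarry–Escott problem always needs $\Omega(m^3/\log m)$ vertices.

## 1. Introduction

For a tree $T$ and $S\subseteq E(T)$, let $\lambda(S)$ be the partition formed by the orders of the components of $T-S$. Write $x_\lambda=\prod_i x_{\lambda_i}$. The $U$-polynomial [5] and its restriction $U_m$ are
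$$U(T)=\sum_{S\subseteq E(T)}x_{\lambda(S)},\qquad U_m(T)=\sum_{|S|\le m}x_{\lambda(S)}.$$
Thus $U_m(T)$ consists of the terms of $U(T)$ of degree at most $m+1$.

Up to signs, $U(T)$ is the power-sum expansion of Stanley's chromatic symmetric function [9]. Stanley's conjecture that it distinguishes trees is open; see [6] for a recent account. Following [2], put
$$\Phi(m)=\min\{n:\text{ two non-isomorphic $n$-vertex trees have the same }U_m\}.$$

### Previous results

Smith, Smith and Tian [8] found by exhaustive search that $\Phi(1),\dots,\Phi(4)$ are $7,10,16,22$.

The main theorem of Aliste-Prieto, de Mier and Zamora [2] gives, for each $m\ge2$, explicit trees with the same $U_m$ and different $U_{m+1}$ on
$$\beta(m)=\begin{cases}6\cdot2^{m/2}-2,&m\text{ even},\\ 9\cdot2^{(m-1)/2}-2,&m\text{ odd}\end{cases}$$
vertices. They conjectured that $\Phi(m)=\beta(m)$ and observed that this would imply Stanley's conjecture. I know of no better bound stated in the literature.

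The same authors had earlier built trees with equal $U_m$ from solutions of the Prouhet–Tarry–Escott (PTE) problem [1]. Together with the standard pigeonhole argument, that work implies the non-explicit bound $\Phi(m)=O(m^4\log^2m)$, as explained in Section 6. This is the stronger benchmark for large $m$.

### New results

Define
$$s(2)=2,\qquad s(3)=5,\qquad s(k)=2s(\lfloor k/2\rfloor)+2s(\lceil k/2\rceil)+2\quad(k\ge4).$$

**Theorem 1.** *For every $m\ge2$ and every $n\ge s(m+2)$, there are explicit $n$-vertex trees $T,T'$ with $U_m(T)=U_m(T')$ and $U_{m+1}(T)\ne U_{m+1}(T')$. In particular,*
$$\Phi(m)\le s(m+2)<\tfrac{27}{40}(m+2)^2 .$$
*Moreover $s(m+2)<\beta(m)$ for all $m\ge5$, so the conjecture of [2] fails for every $m\ge5$.*

| $m$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 10 | 14 | 30 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\beta(m)$ | 10 | 16 | 22 | 34 | 46 | 70 | 94 | 190 | 766 | 196606 |
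| $s(m+2)$ | 10 | 16 | 22 | 32 | 42 | 54 | 66 | 90 | 170 | 682 |

So to distinguish all $n$-vertex trees by $U_m$, one needs $m=\Omega(\sqrt n)$. The bound in [2] gives $m=\Omega(\log n)$.

**Theorem 2.**

*(a) For every $m\ge2$, there are two trees of maximum degree three, with fewer than $\frac{25}{24}(m+2)^2$ vertices, that have the same $U_m$ and different $U_{m+1}$.*

*(b) For all $m\ge2$ and $j\ge1$, there are $2^j$ pairwise non-isomorphic trees on $(j+1)(s(m+2)+1)$ vertices with the same $U_m$.*

*(c) Let $m=\lfloor\frac45\sqrt{\ln n}\rfloor$. With probability tending to $1$, a uniformly random labelled $n$-vertex tree has the same $U_m$ as some tree not isomorphic to it.*

### The method and its sources

The exchange of branches across a central edge was observed in [8]. It was analysed in [2] using the rooted $U$-polynomial, which we also use. In [2] the exchange is applied once, at the end. Its inputs come from a recursion that doubles the size to gain one degree of agreement.

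We prove that a rooted form of the exchange can be fed back into itself, and that the degrees of agreement then add exactly. The resulting recursion has the shape of the classical quadratic-size formula for parity.

A recursion with the same growth appears in recent work of Lin [4, Appendix B] for a different invariant, the multideck of leaf-induced subtrees of a rooted binary tree. There the number of leaves is multiplied by four while the first distinguishing size goes from $t$ to $2t+1$. No result of [4] is used here. Theorem 2(c) follows Schwenk's idea of limb replacement [7].

## 2. Polynomials of rooted forests

A *forest* here is a disjoint union of rooted trees, and $|A|$ is its number of vertices. We use three operations:

- $AB$ is the disjoint union of $A$ and $B$.
- $[A]$ is obtained by joining a new root to all the roots of $A$. It is a forest with one component.
- $\langle A\mid B\rangle$ is the unrooted tree obtained by joining the roots of $[A]$ and $[B]$ by an edge.

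We write $\bullet=[\varnothing]$ for a single vertex.

Let $R=\mathbb Z[x_1,x_2,\dots]$, and let $\Lambda:R[z]\to R$ be the $R$-linear map with
$$\Lambda(z^i)=x_{i+1}\qquad(i\ge0).$$
For a forest $A$, define
$$f_A=\sum_{S\subseteq E([A])}z^{|C_0|-1}\prod_{C\ne C_0}x_{|C|},$$
where $C$ runs over the components of $[A]-S$ and $C_0$ is the component containing the root. This is $z^{-1}$ times the rooted $U$-polynomial of $[A]$ from [2]. We have
$$f_{AB}=f_Af_B,\qquad U([A])=\Lambda f_A,\qquad f_{[A]}=zf_A+\Lambda f_A.\tag{1}$$
The first two identities are immediate from the definition. The two terms in the third correspond to keeping and deleting the root edge of $[[A]]$.

Since $\langle A\mid B\rangle$ is the underlying tree of $[A[B]]$, the identities (1) give
$$U(\langle A\mid B\rangle)=\Lambda(zf_Af_B)+\Lambda(f_A)\Lambda(f_B).\tag{2}$$

Grade $R[z,w]$ by total degree in the $x_i$, so that $z$ and $w$ have degree zero. For $g\ne0$, let $\operatorname{in}g$ be its nonzero homogeneous part of lowest degree, and let $\operatorname{ord}g$ be that degree. Put $\operatorname{ord}0=\infty$. Initial forms are multiplicative, and $\operatorname{in}f_A=z^{|A|}$. The map $\Lambda$ is homogeneous of degree one, so
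$$\operatorname{ord}\Lambda g\ge\operatorname{ord}g+1,\qquad\text{and}\qquad \operatorname{in}(\Lambda g)=\Lambda(\operatorname{in}g)\ \text{ if }\ \Lambda(\operatorname{in}g)\ne0.\tag{3}$$
The same holds for the $R[z]$-linear map $\Lambda_w:R[z,w]\to R[z]$ given by $w^i\mapsto x_{i+1}$.

Two trees have the same $U_m$ and different $U_{m+1}$ exactly when the difference of their $U$-polynomials has order $m+2$.

The following condition will rule out cancellation under $\Lambda$. Call $g\in R[z]$ *regular* if $g=r\gamma$, where
$$0\ne r\in R,\qquad e:=\deg_z\gamma\ge1,\qquad \gamma\in\mathbb Z[x_1,\dots,x_{e+1}][z].$$

**Lemma 3.**

*(i) If $0\ne\gamma\in\mathbb Z[x_1,\dots,x_e][z]$ and $\deg_z\gamma=e$, then $\Lambda\gamma\ne0$.*

*(ii) If $g$ and $h$ are regular, then $\Lambda(gh)\ne0$, and $\Lambda(z^ig)\ne0$ for every $i\ge1$.*

*Proof.* (i) The coefficient of $x_{e+1}$ in $\Lambda\gamma$ is the leading coefficient of $\gamma$.

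(ii) Write $g=r\gamma$ and $h=r'\gamma'$ as in the definition, with $z$-degrees $e$ and $e'$. Since $e+e'\ge\max(e,e')+1$ and $e+i\ge e+1$, part (i) applies to $\gamma\gamma'$ and to $z^i\gamma$. The claims follow because $\Lambda$ is $R$-linear and $R$ is a domain. ∎

## 3. The exchange lemma

**Definition.** A *$k$-pair of size $\mu$* is a pair $(A,B)$ of forests with $|A|=|B|=\mu$ such that $f_A-f_B$ has order $k-1$ and a regular initial form.

Both $f_A$ and $f_B$ are monic of degree $\mu$ in $z$. Hence $f_A-f_B$ has $z$-degree less than $\mu$. Of the variables $x_i$, it involves only $x_1,\dots,x_\mu$.

**Lemma 4 (exchange).** *Let $(A,B)$ be a $p$-pair of size $\mu$, and let $(C,D)$ be a $q$-pair of size $\nu$.*

*(i) $\big([AC][BD],\,[AD][BC]\big)$ is a $(p+q)$-pair of size $2\mu+2\nu+2$.*

*(ii) $U(\langle AC\mid BD\rangle)-U(\langle AD\mid BC\rangle)$ has order exactly $p+q$.*

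*Proof.* Write $a,b,c,d$ for $f_A,f_B,f_C,f_D$, and put
$$K=\big(a(z)b(w)-a(w)b(z)\big)\big(c(z)d(w)-c(w)d(z)\big).$$
Expanding the product gives
$$H:=\Lambda_wK=ac\,\Lambda(bd)+bd\,\Lambda(ac)-ad\,\Lambda(bc)-bc\,\Lambda(ad),$$
$$E:=\tfrac12\Lambda H=\Lambda(ac)\Lambda(bd)-\Lambda(ad)\Lambda(bc).$$
Now apply (1) and (2). The terms $z^2abcd$ and $\Lambda(zabcd)$ cancel, leaving
$$f_{[AC][BD]}-f_{[AD][BC]}=zH+E,\tag{4}$$
$$U(\langle AC\mid BD\rangle)-U(\langle AD\mid BC\rangle)=E.\tag{5}$$

Let $g=\operatorname{in}(a-b)$, $h=\operatorname{in}(c-d)$ and $N=\mu+\nu$. The first factor of $K$ equals
$$(a-b)(z)\,b(w)-(a-b)(w)\,b(z).$$
It has order at least $p-1$, and its part of degree $p-1$ is $g(z)w^\mu-g(w)z^\mu$. This part is nonzero, because its coefficient of $w^\mu$ is $g(z)$. The same argument applies to the second factor. Thus $\operatorname{ord}K=p+q-2$ and
$$\operatorname{in}K=\big(g(z)w^\mu-g(w)z^\mu\big)\big(h(z)w^\nu-h(w)z^\nu\big).$$
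Applying $\Lambda_w$ gives
$$H_0:=\Lambda_w(\operatorname{in}K)=z^N\Lambda(gh)+x_{N+1}\,gh-z^\nu g\,\Lambda(z^\mu h)-z^\mu h\,\Lambda(z^\nu g).$$

The polynomials $gh$, $z^\nu g$ and $z^\mu h$ have $z$-degree less than $N$. Also $\Lambda(gh)\ne0$ by Lemma 3(ii). Therefore
$$\deg_zH_0=N,\qquad H_0\in\mathbb Z[x_1,\dots,x_{N+1}][z].\tag{6}$$
By (3), we get $\operatorname{in}H=H_0$, $\operatorname{ord}H=p+q-1$ and $\operatorname{ord}E\ge p+q$. So (4) has order $p+q-1$ and initial form $zH_0$, which is regular by (6). This proves (i).

Finally,
$$\tfrac12\Lambda H_0=x_{N+1}\Lambda(gh)-\Lambda(z^\nu g)\,\Lambda(z^\mu h).$$
None of the three values of $\Lambda$ on the right involves $x_{N+1}$, and $\Lambda(gh)\ne0$. Hence $\Lambda H_0\ne0$. By (3), $\operatorname{ord}E=p+q$, and (5) gives (ii). ∎

To *attach* a forest at a vertex $v$ of a tree means to join all the roots of the forest to $v$.

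**Lemma 5 (replacement).** *Let $(A,B)$ be a $k$-pair and $v$ a vertex of a tree $Q$. Let $T$ and $T'$ be obtained by attaching $A$ and $B$, respectively, at $v$. Then*
$$\operatorname{ord}\big(U(T)-U(T')\big)\ge k.$$
*Equality holds if $Q$ has at least two vertices, or if $(A,B)$ was produced by Lemma 4(i).*

*Proof.* Root $Q$ at $v$ and write $Q=[G]$. By (1),
$$U(T)-U(T')=\Lambda\big(f_G(f_A-f_B)\big).$$
The argument of $\Lambda$ has order $k-1$ and initial form $z^{|G|}g$, where $g=\operatorname{in}(f_A-f_B)$. By (3) the inequality holds, with equality if $\Lambda(z^{|G|}g)\ne0$.

If $|G|\ge1$, this non-vanishing is Lemma 3(ii). If $|G|=0$ and the pair comes from Lemma 4(i), then $g=zH_0$, and Lemma 3(i) applies by (6). ∎

We also need an estimate for the recurrences.

**Lemma 6.** *Suppose $\sigma(k)=2\sigma(\lfloor k/2\rfloor)+2\sigma(\lceil k/2\rceil)$ for all integers $k\ge4$. Extend $\sigma$ to $[2,\infty)$ by linear interpolation. If $\sigma(y)\le Cy^2$ on $[2,4]$, then the same holds on $[2,\infty)$.*

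*Proof.* The functions $\sigma(y)$ and $4\sigma(y/2)$ agree at all integers $y\ge4$. Both are affine between consecutive integers, so they agree for all real $y\ge4$. The bound therefore passes from $[2^i,2^{i+1}]$ to $[2^{i+1},2^{i+2}]$. ∎

To check the hypothesis on $[2,4]$ we use the elementary inequality
$$uy-v\le\frac{u^2}{4v}\,y^2\qquad(v>0).\tag{7}$$

## 4. Proof of Theorem 1

**The initial pairs.** These come from [2]. Let $A_2=\bullet\bullet$ and $B_2=[\bullet]$. By (1),
$$f_{A_2}=(z+x_1)^2,\qquad f_{B_2}=z^2+x_1z+x_2+x_1^2.$$
Their difference is $\delta=x_1z-x_2$, which is regular. So $(A_2,B_2)$ is a $2$-pair of size $2$.

Let $A_3=A_2[B_2]$ and $B_3=B_2[A_2]$. Since $\Lambda f_{A_2}=\Lambda f_{B_2}=x_3+2x_1x_2+x_1^3$, we get
$$f_{A_3}-f_{B_3}=(x_3+2x_1x_2+x_1^3)\,\delta.$$
The initial form $x_3\delta$ is regular and has degree two. So $(A_3,B_3)$ is a $3$-pair of size $5$.

**The recursion.** For $k\ge4$, put $p=\lfloor k/2\rfloor$ and $q=\lceil k/2\rceil$, and define
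$$A_k=[A_pA_q]\,[B_pB_q],\qquad B_k=[A_pB_q]\,[B_pA_q].$$
By Lemma 4(i) and induction, $(A_k,B_k)$ is a $k$-pair of size $s(k)$.

**The trees.** Let $k=m+2\ge4$. For $n=s(k)$, take
$$T=\langle A_pA_q\mid B_pB_q\rangle,\qquad T'=\langle A_pB_q\mid B_pA_q\rangle.$$
For $n>s(k)$, attach $A_k$ and $B_k$, respectively, at an end of a path on $n-s(k)$ vertices. By Lemma 4(ii) in the first case and Lemma 5 in the second, $U(T)-U(T')$ has order exactly $m+2$. In particular, $T$ and $T'$ are not isomorphic.

**The size.** The function $\sigma=s+\frac23$ satisfies the recurrence of Lemma 6. It equals $3y-\frac{10}3$ on $[2,3]$ and $5y-\frac{28}3$ on $[3,4]$. By (7), these are at most $\frac{27}{40}y^2$ and $\frac{75}{112}y^2$, respectively. Since $\frac{75}{112}<\frac{27}{40}$, Lemma 6 gives
$$s(k)\le\tfrac{27}{40}k^2-\tfrac23 .$$

**Comparison with $\beta$.** We have $s(7)=32<34=\beta(5)$ and $s(8)=42<46=\beta(6)$. For $m\ge7$,
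$$\tfrac{27}{40}(m+2)^2+2<6\cdot2^{m/2}\le\beta(m)+2.$$
Indeed, the first inequality holds at $m=7$, and increasing $m$ by one multiplies its left side by at most $(10/9)^2<\sqrt2$. This completes the proof. ∎

**Example.** Write $P=[\bullet]$. Then
$$A_3=\bullet\bullet[P],\qquad B_3=P[\bullet\bullet],\qquad A_4=[\bullet\bullet\bullet\bullet][PP],\qquad B_4=[\bullet\bullet P][\bullet\bullet P].$$
The trees $\langle A_3A_4\mid B_3B_4\rangle$ and $\langle A_3B_4\mid B_3A_4\rangle$ have $32$ vertices and the same $U_5$. By the formula for $\frac12\Lambda H_0$, their coefficients of $x_{16}x_7x_3^2x_1^3$ differ by one. The conjectured minimum was $34$ vertices.

## 5. Proof of Theorem 2

### (a) Maximum degree three

Call a forest *binary* if it has at most two components and every vertex has at most two children. We construct a $k$-pair of binary forests for each $k\ge2$, and denote its size by $t(k)$.

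For $k=2$, use $(A_2,B_2)$, so that $t(2)=2$.

For $k=3$, use $\big([A_2][[B_2]],\,[B_2][[A_2]]\big)$, so that $t(3)=7$. To see that this is a $3$-pair, put $a=f_{[A_2]}$ and $b=f_{[B_2]}$. Then $a-b=z\delta$, because $\Lambda\delta=0$. The difference of the two forest polynomials is
$$a\Lambda b-b\Lambda a=z\delta\,\Lambda b-b\,\Lambda(z\delta).$$
Its initial form is $x_4z(x_1z-x_2)-z^3(x_1x_3-x_2^2)$, which is regular and has degree two.

If $(A,B)$ is any $k$-pair, then so is $([A],[B])$. Indeed, by (1) and (3), the initial form of the difference is multiplied by $z$, which preserves regularity.

For $k\ge4$, let $(A,B)$ and $(C,D)$ be the binary pairs already constructed for $p=\lfloor k/2\rfloor$ and $q=\lceil k/2\rceil$. Apply Lemma 4 to $([A],[B])$ and $([C],[D])$. Part (i) gives a binary $k$-pair of size
$$t(k)=2t(p)+2t(q)+6.$$
Part (ii) gives the trees
$$\langle[A][C]\mid[B][D]\rangle\quad\text{and}\quad\langle[A][D]\mid[B][C]\rangle.$$
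They have $t(k)$ vertices and maximum degree three, and the difference of their $U$-polynomials has order $k$.

The function $\sigma=t+2$ satisfies the recurrence of Lemma 6. It equals $5y-6$ on $[2,3]$ and $7y-12$ on $[3,4]$. By (7) and Lemma 6,
$$t(k)\le\tfrac{25}{24}k^2-2.\tag{8}$$
Taking $k=m+2$ proves (a).

### (b) Large families

Put $k=m+2$ and $s=s(k)\ge10$. Take a path $v_0v_1\dots v_j$ and attach $s$ leaves at $v_0$. At each of $v_1,\dots,v_j$, attach either $A_k$ or $B_k$. This gives $2^j$ trees on $(j+1)(s+1)$ vertices. By Lemma 5, applied to one choice at a time, they all have the same $U_m$.

Each of $A_k$ and $B_k$ has two components of order $s/2$. So $v_0$ is the only vertex of degree $s+1$, and any isomorphism between two of these trees preserves it. Root the trees at $v_0$. Then $v_{i+1}$ is the only child of $v_i$ whose subtree has more than $s/2$ vertices.

An isomorphism therefore preserves every $v_i$ and matches the rooted forests attached there. Since $f_{A_k}\ne f_{B_k}$, different choices give non-isomorphic trees.

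### (c) Random trees

Let $(A,B)$ be the binary $(m+2)$-pair from (a). Put $F=[A]$ and $\ell=|F|$. By (8), $\ell\le(\frac23+o(1))\ln n$. At most $\ell/2$ vertices of $F$ have two children, so its rooted automorphism group satisfies $|\operatorname{Aut}F|\le2^{\ell/2}$. Since $\frac23(1+\frac12\ln2)<1$,
$$M:=\frac{ne^{-\ell}}{|\operatorname{Aut}F|}\longrightarrow\infty .$$

In the random tree $T$, let $Z$ count the vertex sets $W$ such that exactly one edge leaves $W$ and $T[W]$, rooted at the end of that edge, is isomorphic to $F$.

Suppose $n>2\ell$. Two sides of edges in a tree are nested, are disjoint, or together cover all vertices. Hence two distinct sets counted by $Z$ are disjoint. They are also non-adjacent, since otherwise no edge would leave their union.

Write $(n)_i$ for the falling factorial. Cayley's formula and $\ell=O(\log n)$ now give
$$\mathbb EZ=\frac{(n)_\ell}{|\operatorname{Aut}F|}\cdot\frac{(n-\ell)^{n-\ell-1}}{n^{n-2}}=(1+o(1))M,$$
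$$\mathbb E[Z(Z-1)]=\frac{(n)_{2\ell}}{|\operatorname{Aut}F|^2}\cdot\frac{(n-2\ell)^{n-2\ell}}{n^{n-2}}=(1+o(1))M^2.$$
By Chebyshev's inequality, $Z>0$ with probability tending to one.

When $Z>0$, the tree $T$ is obtained by attaching $A$ to a tree with at least two vertices. By Lemma 5, replacing $A$ by $B$ preserves $U_m$ and changes $U_{m+1}$. The new tree is therefore not isomorphic to $T$. ∎

## 6. Comparison with Prouhet–Tarry–Escott trees

Let $\mathbf p=(p_1,\dots,p_r)$ be a multiset of $r\ge2$ integers in $\{0,\dots,\alpha\}$. The paper [1] defines a *PTE-tree* $T_\alpha(\mathbf p)$ with $r(3\alpha+1)+1$ vertices. Distinct multisets give non-isomorphic trees. It is proved there that any tree with the same $U_1$ has the form $T_\alpha(\mathbf p')$ with the same $\alpha$ and $r$. It is also proved that these two trees have the same $U_m$ if and only if
$$\sum_ip_i^{\,j}=\sum_i(p_i')^j\qquad(0\le j\le m-1).\tag{9}$$

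The bound mentioned in the introduction follows by counting. The $2^{\alpha+1}$ subsets of $\{0,\dots,\alpha\}$ give at most $(\alpha+2)^{m^2}$ different vectors of these power sums. So two distinct subsets satisfy (9) for some $\alpha=O(m^2\log m)$. Their trees have $O(m^4\log^2m)$ vertices.

No progress on the PTE problem can make this construction match Theorem 1.

**Proposition 7.** *There is an absolute constant $c>0$ such that, for every $m\ge2$, non-isomorphic PTE-trees with the same $U_m$ have at least*
$$\max\Big\{3m^2+m+1,\ \frac{c\,m^3}{1+\ln m}\Big\}$$
*vertices.*

*Proof.* By (9) and Newton's identities, $r\ge m$, since otherwise $\mathbf p=\mathbf p'$. The polynomial $\sum_i(y^{p_i}-y^{p_i'})$ is nonzero and has degree at most $\alpha$. By (9) it vanishes to order at least $m$ at $y=1$. Hence $\alpha\ge m$, which gives the first bound.

Borwein, Erdélyi and Kós [3] proved the following. A polynomial $\sum_{i=0}^da_iy^i$ with all $|a_i|\le1$ and $a_0\ne0$ vanishes at $1$ to order at most $c_0\sqrt{d(1-\ln|a_0|)}$, where $c_0$ is an absolute constant.

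Our polynomial has integer coefficients of absolute value at most $r$. Divide it by $r$ and by the largest possible power of $y$. The cited theorem then gives $m^2\le c_0^2\,\alpha(1+\ln r)$. Since $r/(1+\ln r)$ is increasing and $r\ge m$,
$$r\alpha\ge\frac{m^2r}{c_0^2(1+\ln r)}\ge\frac{m^3}{c_0^2(1+\ln m)}.\qquad∎$$

## 7. What remains open

I do not prove that the quadratic bound is optimal. As shown in [2], $\Phi$ is unbounded if and only if Stanley's conjecture holds, so any lower bound tending to infinity would settle that conjecture. If the conjecture holds, then $\Phi(m)\ge m+2$, because $U_m=U$ on trees with at most $m+1$ vertices. In that case Theorem 1 places the growth of $\Phi$ between linear and quadratic. It would be interesting to know whether $\Phi(5)=32$, and whether $\Phi(m)=o(m^2)$.
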